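\documentclass[10pt]{article}
\usepackage{latexsym,amssymb,amsmath,amsthm}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\dist}{{\rm dist}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\M}{\mathcal M}

\begin{document}

\title{\bf Morse inequalities for random dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We relate the Conley index of a random dynamical system to its Lyapunov exponents. We consider compositions of independent $C^2$ diffeomorphisms with bounded transition densities, which include hypoelliptic stochastic flows on closed manifolds. Homology of the index in degree $k$ forces an ergodic invariant measure whose entropy is at least $\sum_{i\le k}\lambda_i^-+\sum_{i>k}\lambda_i^+$. If these measures are hyperbolic and the filtration pair is tempered, their number, counted with multiplicity, is at least the rank of the index in degree $k$. When the entropy vanishes these are the Morse inequalities $c_k\ge b_k$, the Morse index being the number of positive exponents. No Morse decomposition or transversality is assumed, and without noise the inequalities are false. We also prove a sharpened form of Shub's entropy inequality for these systems.
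\end{abstract}

\section{Introduction}

Conley introduced his index as a generalization of the Morse index \cite{Con}: a hyperbolic rest point with $k$ unstable directions has the index of a $k$-sphere. The Morse inequalities go in the opposite direction. If an isolated invariant set has a Morse decomposition into hyperbolic rest points, then the $k$-th Betti number of its index is a lower bound for the number of rest points with $k$ unstable directions \cite{CZ}. The Morse decomposition is essential here. There is a flow on the sphere whose only ergodic measures are four hyperbolic rest points, none of which is a sink (Example \ref{eight}).

Liu \cite{Liu} defined a Conley index for random dynamical systems (RDS), following the construction of Franks and Richeson \cite{Fra} for maps. It has been applied to bifurcations \cite{CDF} and to random periodic orbits \cite{AM}, and random Morse decompositions are studied in \cite{CDS,Liu3}. A nontrivial random index shows that an invariant set is nonempty. However, the stability type of a random invariant set is described by its invariant measures and their Lyapunov exponents \cite{Ar}. This leads to the basic question of a Morse theory for RDS: does homology in degree $k$ force invariant measures with $k$ unstable directions, and how many? A useful answer should not assume a Morse decomposition, since white noise destroys those of the unperturbed system.

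In this paper we answer the question for independent $C^2$ diffeomorphisms with bounded transition densities. Let $\mu$ be an ergodic invariant measure with entropy $h(\mu)$ and exponents $\lambda_1\ge\dots\ge\lambda_d$. Put $\lambda^\pm=\max(\pm\lambda,0)$ and
\[
\Pi_k(\mu)=h(\mu)-\sum_{i\le k}\lambda_i^--\sum_{i>k}\lambda_i^+ .
\]
We call $\mu$ {\em $k$-critical} if $\Pi_k(\mu)\ge0$. For a measure of zero entropy this means $\lambda_k\ge0\ge\lambda_{k+1}$. The entropy term cannot be left out (Example \ref{torus}). For a random isolated invariant set $S$ with a random filtration pair we prove the following.
\begin{itemize}
\item If the index has nontrivial homology in degree $k$, then $S$ carries a $k$-critical measure. For a nonrandom pair with uniform margin, $S$ carries an ergodic measure for which $\Pi_k$ is at least the exponential growth rate of the index maps in degree $k$ (Theorem \ref{exist}).
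\item If the pair is tempered and the $k$-critical measures on $S$ are hyperbolic, then $c_k\ge b_k$. Here $c_k$ is the number of $k$-critical measures, each counted with the number of points in its fibres, and $b_k$ is the rank of the index in degree $k$ (Theorem \ref{morse}).
\end{itemize}
In particular, a hypoelliptic stochastic flow on a closed manifold has positive entropy, or has an ergodic measure with a zero exponent, or satisfies the classical inequalities $c_k\ge b_k$. We prove these inequalities degree by degree; we do not obtain the versions with alternating sums.

The closest earlier results concern either the extreme degrees or the entropy alone. On the whole manifold, the existence of a $0$-critical measure is the entropy formula of Ledrappier and Young \cite{LY}. The signs of the extreme exponents were studied through relative entropy by Baxendale \cite{Bax} and Crauel \cite{Cra}. Shub \cite{Shu} conjectured that entropy bounds the growth rate in homology. This holds for $C^\infty$ maps \cite{Yom} and for random $C^\infty$ maps \cite{KY}, and a noninvertible $C^1$ counterexample is given in \cite{OAI}. The role of the unstable dimension in this inequality was found by Shub and Williams \cite{SW} for uniformly hyperbolic systems. Since $\Pi_k\le h$, Theorem \ref{exist} shows that arbitrarily small nondegenerate noise makes the inequality true in class $C^2$, with a gain that depends on the degree.

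The proof has two parts. First we identify the defect in Ruelle's inequality with the rate at which an invariant measure anticipates the noise. This gives a variational principle for the growth of $k$-dimensional volume, a graded counterpart of Kozlovski's formula \cite{Koz}. Here we combine the large deviation arguments of Donsker and Varadhan \cite{DV} and Young \cite{You} with Ma\~n\'e's proof of Pesin's formula \cite{Man}. For mutual information in the setting of random matrices see \cite{LL}. Second, we express the index map by counting orbit segments and show that all these segments are hyperbolic. If there are too few critical measures, then the terms of a determinant cancel in pairs. The cancellation is the exchange of tails of Lindstr\"om \cite{Lin} and Gessel and Viennot \cite{GV}, carried out by shadowing.

Section 2 contains the setting and the known facts that we use. In Section 3 we prove the variational principle. In Section 4 we study the homology of the index and prove the existence theorem. Section 5 contains the shadowing lemma, and Section 6 the Morse inequalities. Examples are given in Section 7.

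\section{Random dynamical systems and critical measures}

Throughout, $M$ is a closed connected Riemannian manifold of dimension $d\ge1$ with normalized volume $m$. For $f\in{\rm Diff}^2(M)$, let $|f|$ be $2$ plus the sum of the supremum norms of the first and second derivatives of $f$ and $f^{-1}$.

\begin{definition}\rm
Let $(W,\nu)$ be a Polish probability space and $w\mapsto f_w$ a Borel map from $W$ to ${\rm Diff}^2(M)$. Let $\theta$ be the shift on $(\Omega,\mathbb P)=(W^{\mathbb Z},\nu^{\mathbb Z})$. The random diffeomorphism $\varphi(\omega)=f_{\omega_0}$ generates an RDS $\varphi^n(\omega)$, $n\in\mathbb Z$, with skew product $\Theta(\omega,x)=(\theta\omega,\varphi(\omega)x)$. We always assume:
\begin{itemize}
\item[(H1)] $\int\log|f_w|\,d\nu<\infty$;
\item[(H2)] there are $n_0\ge1$ and $C_0<\infty$ such that $\mathbb P\{\varphi^{n_0}(\omega)x\in A\}\le C_0\,m(A)$ for all $x\in M$ and all Borel sets $A\subset M$.
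\end{itemize}
\end{definition}

The shift is ergodic, and by (H2) it is aperiodic. When $\omega$ is fixed we write $f_t=\varphi(\theta_t\omega)$, $\beta_t=\log|f_t|$ and $x_t=\varphi^t(\omega)x$. Likewise $K_t=K(\theta_t\omega)$ for a random set or a random variable $K$. The derivative along an orbit from time $t$ to time $s$ is denoted by $D_{t,s}$. A positive random variable $r$ is {\em tempered} if $\log r_t=o(|t|)$ almost surely. By (H1), $|\varphi|$ is tempered.

Let $\M$ be the set of $\Theta$-invariant probability measures with marginal $\mathbb P$, and $\M(S)$ the set of those carried by a random set $S$. The fibre measures $\mu_\omega$ may depend on the whole of $\omega$. For $\mu\in\M$, let $h(\mu)$ be the fibre entropy and $\lambda_1\ge\dots\ge\lambda_d$ the Lyapunov exponents. Put
\begin{gather*}
\Lambda_k(\mu)=\int(\lambda_1+\dots+\lambda_k)\,d\mu,\qquad
\Delta(\mu)=\int\sum_i\lambda_i^+\,d\mu-h(\mu),\\
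\Pi_k(\mu)=\Lambda_k(\mu)-\Delta(\mu),\qquad 0\le k\le d .
\end{gather*}
For ergodic $\mu$ this agrees with the formula in the introduction.

\begin{definition}\rm
Let $\mu\in\M$ be ergodic. It is {\em $k$-critical} if $\Pi_k(\mu)\ge0$. It is {\em hyperbolic} if no exponent is zero, and then its {\em Morse index} is the number of positive exponents. Its {\em multiplicity} is the number of points of ${\rm supp}\,\mu_\omega$, which is almost surely constant and may be infinite. We denote by $c_k(S)$ the sum of the multiplicities of the $k$-critical measures in $\M(S)$.
\end{definition}

A hyperbolic measure of Morse index $k$ is $k$-critical. A hyperbolic measure of zero entropy is $k$-critical only if its Morse index is $k$. Measures of multiplicity one are random fixed points.

We use the following known results. For (i) and (ii) see \cite{BB,KL}, for (iii) see \cite{Zhu}, and for (iv) see \cite[Section 4.3]{Ar} and \cite{LY,KL}.

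\begin{proposition}\label{known}
Let $\mu\in\M$.\\
(i) We have $0\le\Delta(\mu)<\infty$, and $h(\mu)$ is the average of the entropies of the ergodic components of $\mu$.\\
(ii) If $\xi$ is a countable partition of $\Omega\times M$ with finite entropy, then $\lim\frac1nH_\mu(\bigvee_{t=0}^{n-1}\Theta^{-t}\xi\,|\,\omega)\le h(\mu)$.\\
(iii) If $\mu$ is ergodic, then $\mu$-almost everywhere
\[
\lim_{\delta\to0}\liminf_{n\to\infty}-\frac1n\log\mu_\omega\{y:\dist(x_t,y_t)\le\delta,\ 0\le t<n\}=h(\mu).
\]
(iv) (Lyapunov charts.) Let $\kappa>0$ be a $\Theta$-invariant function. There are a measurable function $l\ge1$ with $e^{-\kappa}\le l\circ\Theta/l\le e^\kappa$ and measurable Euclidean norms with $l^{-1}|v|\le\|v\|\le l|v|$, for which the Oseledets subspaces are orthogonal, such that the following holds almost everywhere. In exponential coordinates along the orbit, $\varphi$ is a map $g$ with $\|Dg(v)-Dg(0)\|\le\kappa$ for $\|v\|\le1/l$. On the subspace of exponent $\lambda_i$, the map $Dg(0)$ multiplies norms by factors in $[e^{\lambda_i-\kappa},e^{\lambda_i+\kappa}]$.
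\end{proposition}

The topology of $\Omega$ can be refined to a Polish topology with the same Borel sets, in which $\theta$ is a homeomorphism and countably many given Borel maps into Polish spaces are continuous \cite[13.3, 13.11]{Kec}. We always choose it so that $\varphi$ and the random compact sets under discussion are continuous in $\omega$. Then $\M$ is weakly compact. Put
\[
e_n(\omega,x)=\frac1n\sum_{t=0}^{n-1}\delta_{\Theta^t(\omega,x)}.
\]
For almost every $\omega$ the marginals of these measures converge to $\mathbb P$. Hence every sequence $e_{n_j}(\omega,x^j)$ with $n_j\to\infty$ has a subsequence converging to an element of $\M$. We may also test this convergence on a continuous function dominated by an integrable function of $\omega$. Indeed, by Birkhoff's theorem, truncation at a large height changes its integrals and its long time averages arbitrarily little, uniformly in $x$.

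Finally, let $a(t,s)$ be the logarithm of the norm of $\wedge^kD_{t,s}$, or of the restriction of $D_{t,s}$ to an invariant family of subspaces. Cutting $[t,s]$ into blocks of length $T$ in the $T$ possible ways and averaging, we get for $s-t\ge T$
\begin{equation}\label{sub}
a(t,s)\le\frac1T\sum_{j=t}^{s-T}a(j,j+T)+\bar\beta_t+\bar\beta_{s-T},
\qquad \bar\beta_j=d\sum_{i=j}^{j+T-1}\beta_i .
\end{equation}

\section{Entropy, exponents and volume growth}

The first two lemmas are random versions of estimates in \cite{Man,You}.

\begin{lemma}\label{ball}
Let $\mu\in\M$ and $0<\epsilon\le\frac12$. There is a measurable function $r$ with $0<r\le\epsilon$ and $e^{-\epsilon}\le r\circ\Theta/r\le e^\epsilon$ such that, for $\mu$-almost every $z=(\omega,x)$ and all large $n$, the set
\[
B_n(z)=\{y:\dist(x_t,y_t)\le r(\Theta^tz),\ 0\le t\le n\}
\]
satisfies $|\log m(B_n(z))+n\sum_i\lambda_i^+(z)|\le\epsilon n$, and
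\[
\log\|{\wedge^k}D\varphi^n(\omega,y)\|\ge n(\lambda_1(z)+\dots+\lambda_k(z)-\epsilon)\quad\mbox{for }y\in B_n(z).
\]
\end{lemma}
{\it Proof.} Take Lyapunov charts with $\kappa$ small in terms of $\epsilon$ and of the exponents at $z$, and put $r=\epsilon l^{-2}$. The constants in $O(\kappa)$ below depend only on these exponents. By a cutoff outside the ball of radius $1/(2l)$, extend the chart maps to the whole tangent spaces, keeping $\|Dg-Dg(0)\|=O(\kappa)$. Write $v=(v^u,v^c)$, where $v^u$ is the component with positive exponents and $v^c$ is the rest.

The iterates of a plane $v^c={\rm const}$ are graphs of slope $O(\kappa)$ over the $u$-space. Hence $v_0\mapsto(v_n^u,v_0^c)$ is a diffeomorphism with Jacobian $\exp n(\sum\lambda_i^++O(\kappa))$. It maps $B_n(z)$ into a product of unit balls, which gives the upper bound for the volume.

Once an orbit enters the cone $\|v^c\|\le\|v^u\|$, it stays there and $\|v^u\|$ increases. Before that, $\|v^c\|$ grows at most by a factor $e^{O(\kappa)}$ at each step. Therefore
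\[
\|v_t\|\le2e^{O(\kappa)n}\max(\|v_n^u\|,\|v_0^c\|),\qquad0\le t\le n .
\]
So for large $n$ the image of $B_n(z)$ contains a product of balls of radius $e^{-O(\kappa)n}$. This gives the lower bound.

In the $k$-th exterior power, consider the cone of slope one around the Oseledets subspace of exponent $\lambda_1+\dots+\lambda_k$. Every $\wedge^kDg(v)$ preserves this cone and expands the component in that subspace at least by $\exp(\lambda_1+\dots+\lambda_k-O(\kappa))$. This gives the last assertion. \hfill$\Box$

\begin{lemma}\label{lower}
If $\mu\in\M$ is ergodic and $\mathcal U$ is a weak neighborhood of $\mu$, then almost surely
\[
\liminf_{n\to\infty}\frac1n\log\int_{\{x:\,e_n(\omega,x)\in\mathcal U\}}\|{\wedge^k}D\varphi^n\|\,dm\ge\Pi_k(\mu).
\]
\end{lemma}
{\it Proof.} Fix a typical $\omega$ and $\eta>0$. By Proposition \ref{known}(iii) there are $\delta>0$ and a set $Y$ with $\mu_\omega(Y)>0$ such that, for large $n$, the $(n,\delta)$-Bowen balls centered in $Y$ have measure at most $e^{-n(h(\mu)-\eta)}$. Take a small rational $\epsilon<\min(\eta,\delta/2)$ such that $\mathcal U$ contains the Prokhorov $2\epsilon$-ball around $\mu$. After shrinking $Y$, we may assume for all large $n$ and all $x\in Y$ that the estimates of Lemma \ref{ball} hold and that $e_n(\omega,x)$ is within $\epsilon$ of $\mu$.

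A maximal $(n,\delta)$-separated subset of $Y$ has at least $\mu_\omega(Y)e^{n(h(\mu)-\eta)}$ points. The corresponding sets $B_n(\omega,x)$ are disjoint and lie in the domain of integration. The integral is thus at least $\mu_\omega(Y)e^{n(\Pi_k(\mu)-3\eta)}$. \hfill$\Box$

\medskip
For $\mu\in\M$, let $\mu^{(n)}$ be the law of $(x,\omega_0,\dots,\omega_{n-1})$ and $\mu^{(0)}$ the law of $x$. The relative entropy
\[
I_n(\mu)=H(\mu^{(n)}\,\|\,\mu^{(0)}\otimes\nu^n)
\]
is the mutual information between the state and the next $n$ values of the noise. It is nondecreasing in $n$, and
\begin{equation}\label{DV}
I_n(\mu)=\sup\Big\{\int g\,d\mu^{(n)}:\ g\in C_b(M\times W^n),\ \int e^{g(x,\cdot)}d\nu^n=1\mbox{ for all }x\Big\}.
\end{equation}
This follows from the Donsker--Varadhan formula for relative entropy: replace a test function $g$ by $g-\log\int e^{g(x,\cdot)}d\nu^n$ and use Jensen's inequality.

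\begin{lemma}\label{upper}
If $\mu\in\M$, $q\ge1$ and $a<I_q(\mu)/q$, then $\mu$ has a weak neighborhood $\mathcal U$ such that almost surely $m\{x:e_n(\omega,x)\in\mathcal U\}\le e^{-an}$ for large $n$.
\end{lemma}
{\it Proof.} Choose $g$ as in (\ref{DV}) and $a'>a$ with $\int g\,d\mu>qa'$. Let $\mathcal U$ be the set of measures satisfying this inequality. Since $x_t$ depends only on $x$ and $\omega_0,\dots,\omega_{t-1}$, for each $x$ and each residue $i$ modulo $q$ we have
\[
\mathbb E\exp\sum_{0\le t<n,\ t\equiv i}g(\Theta^t(\omega,x))=1 .
\]
H\"older's inequality gives $\mathbb E\exp(\frac nq\int g\,de_n)\le1$. Hence $\mathbb E\,m\{e_n\in\mathcal U\}\le e^{-a'n}$, and the Borel--Cantelli lemma applies. \hfill$\Box$

\medskip
The next lemma is where (H2) is needed.

\begin{lemma}\label{info}
For every $\mu\in\M$ we have $\Delta(\mu)\le\liminf I_n(\mu)/n$.
\end{lemma}
{\it Proof.} We may assume $I_{n_0}(\mu)<\infty$. The map $(x,\omega)\mapsto\varphi^{n_0}(\omega)x$ sends $\mu^{(n_0)}$ to $\mu^{(0)}$, and it sends $\mu^{(0)}\otimes\nu^{n_0}$ to a measure bounded by $C_0m$. Relative entropy does not increase under maps, so $H(\mu^{(0)}\|m)\le I_{n_0}(\mu)+\log C_0$. Consequently
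\begin{equation}\label{Hn}
H(\mu^{(n)}\|m\otimes\nu^n)=I_n(\mu)+H(\mu^{(0)}\|m)=I_n(\mu)+O(1).
\end{equation}

Take $\epsilon$ and $r$ as in Lemma \ref{ball}. For $0<a<1$, let $A=\{r\ge a\}$ and let $n_A$ be the first return time to $A$. For $z\in A$, let $j(z)$ be the least integer with
\[
e^{-j(z)}\le a\exp\Big(-\sum_{0\le t<n_A(z)}(\epsilon+\beta_t)\Big).
\]
By Kac's formula and (H1), $j$ is integrable on $A$. For each $j$ fix a partition of $M$ into $O(e^{dj})$ cells of diameter at most $e^{-j}$. For $z=(\omega,x)\in A$, let $Z(z)$ be the cell of the $j(z)$-th partition that contains $x$. Put $Z(z)=M$ outside $A$. Since $j$ is integrable, the discrete random variable $Z$ has finite entropy.

Write $w=(\omega_0,\dots,\omega_{n-1})$ and $Z^n=(Z\circ\Theta^t)_{0\le t<n}$. The set
\[
Q_n(z)=\{y:y_t\in Z(\Theta^tz),\ 0\le t<n\}
\]
is determined by $(w,Z^n)$ and contains $x$. So the conditional law of $x$ given $(w,Z^n)$ has relative entropy at least $-\log m(Q_n)$ with respect to $m$. The mean of this relative entropy is $H(\mu^{(n)}\|m\otimes\nu^n)$ plus the mutual information of $x$ and $Z^n$ given $w$. By (\ref{Hn}),
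\begin{equation}\label{Q}
\int-\log m(Q_n)\,d\mu\le I_n(\mu)+H_\mu(Z^n|w)+O(1).
\end{equation}
For fixed $T$ and $R$, cutting into blocks gives
\[
H_\mu(Z^n|w)\le\frac nT\,H_\mu(Z^T|\omega_{-R},\dots,\omega_{T+R})+O(1).
\]
Let $n$, then $R$, then $T$ tend to infinity. Martingale convergence and Proposition \ref{known}(ii) give $\limsup\frac1nH_\mu(Z^n|w)\le h(\mu)$.

If the orbit of $z$ first enters $A$ at time $s<n$, the choice of $j$ gives $\varphi^s(\omega)Q_n(z)\subset B_{n-1-s}(\Theta^sz)$. Hence $\liminf-\frac1n\log m(Q_n(z))\ge\sum\lambda_i^+(z)-\epsilon$ for almost every $z$ whose orbit enters $A$. Apply Fatou's lemma in (\ref{Q}), and let $a\to0$ and then $\epsilon\to0$. \hfill$\Box$

\begin{theorem}\label{defect}
For every $\mu\in\M$,
\[
\Delta(\mu)=\lim_{n\to\infty}\frac{I_n(\mu)}n=\sup_n\frac{I_n(\mu)}n .
\]
In particular, $\Pi_0=-\Delta,\Pi_1,\dots,\Pi_d$ are upper semicontinuous on $\M$.
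\end{theorem}
{\it Proof.} Lemma \ref{upper} and Lemma \ref{lower} with $k=0$ give $I_q(\mu)\le q\Delta(\mu)$ for ergodic $\mu$. By (\ref{DV}) and the ergodic decomposition this holds for all $\mu$. Lemma \ref{info} now gives the formula. By (\ref{DV}), $\Delta$ is a supremum of continuous functions. Also $\Lambda_k(\mu)=\inf_T\frac1T\int\log\|{\wedge^k}D\varphi^T\|\,d\mu$ is an infimum of continuous functions. \hfill$\Box$

\medskip
For a random compact set $K$ put
\[
K^n(\omega)=\{x:x_t\in K_t,\ 0\le t<n\},\qquad {\rm Inv}K(\omega)=\{x:x_t\in K_t,\ t\in\mathbb Z\}.
\]
A maximum over the empty set is $-\infty$.

\begin{theorem}\label{volume}
Let $K$ be a random compact set and $S={\rm Inv}K$. Let $\mathcal C$ be a closed set of probability measures on $\Omega\times M$, let $\zeta\in C_b(\Omega\times M)$, and put $\zeta_n=\sum_{0\le t<n}\zeta\circ\Theta^t$. Then almost surely
\[
\limsup_{n\to\infty}\frac1n\log\int_{K^n\cap\{e_n\in\mathcal C\}}e^{\zeta_n}\|{\wedge^k}D\varphi^n\|\,dm
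\le\max_{\mu\in\M(S)\cap\mathcal C}\Big(\int\zeta\,d\mu+\Pi_k(\mu)\Big).
\]
Moreover, $\frac1n\log\int_M\|{\wedge^k}D\varphi^n\|\,dm\to\max_\M\Pi_k$ almost surely.
\end{theorem}
{\it Proof.} The graph of $K$ is closed, and an invariant measure carried by it is carried by $S$. So $\M(S)\cap\mathcal C$ is compact. Fix $\epsilon>0$. Each $\mu$ in this set has an open neighborhood $\mathcal U$ such that almost surely, for large $n$, we have $m\{e_n\in\mathcal U\}\le e^{-n(\Delta(\mu)-\epsilon)}$, and on $\{e_n\in\mathcal U\}$
\[
\zeta_n\le n\Big(\int\zeta\,d\mu+\epsilon\Big),\qquad\log\|{\wedge^k}D\varphi^n\|\le n(\Lambda_k(\mu)+\epsilon).
\]
The first estimate follows from Lemma \ref{upper} and Theorem \ref{defect}. The last follows from (\ref{sub}) with $T$ large, after truncating $\log\|{\wedge^k}D\varphi^T\|$.

Finitely many such neighborhoods cover $\M(S)\cap\mathcal C$. For large $n$ they contain $e_n(\omega,x)$ for every $x$ in the domain of integration, since all limit points of these measures lie in $\M(S)\cap\mathcal C$. This proves the inequality. Almost every ergodic component of a maximizer of $\Pi_k$ is a maximizer, so the last assertion follows from Lemma \ref{lower}. \hfill$\Box$

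\section{Homology of the random Conley index}

We recall the definition from \cite{Liu}, keeping only the properties that we need.

\begin{definition}\rm
Let $L\subset N$ be random compact sets, and put $K={\rm cl}(N\setminus L)$, $U={\rm int}N$ and $S={\rm Inv}K$. We call $P=(N,L)$ a {\em random filtration pair} for $S$ if almost surely
\[
f_t(K_t)\subset U_{t+1},\qquad f_t(L_t)\cap K_{t+1}=\emptyset .
\]
Its {\em margin} is the positive random variable given by
\[
\rho_t=\min\{1,\ \dist(f_{t-1}K_{t-1},M\setminus U_t),\ \dist(f_{t-1}L_{t-1},K_t)\}.
\]
The pair is {\em tempered} if its margin is tempered.
\end{definition}

The map $f_t$ induces a continuous map $\varphi_P:N_t/L_t\to N_{t+1}/L_{t+1}$ of pointed spaces, which sends to the base point everything not mapped into $N_{t+1}\setminus L_{t+1}$. The random Conley index of \cite{Liu} is the random shift equivalence class of the homotopy class of $\varphi_P$. We treat the pair as part of the data, so we need no result on the existence or the uniqueness of pairs.

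\begin{definition}\rm
Let $CH_k(\omega)$ be the reduced singular homology group $\tilde H_k(N(\omega)/L(\omega))$ modulo the classes that are killed by some iterate of $\varphi_P$. The {\em rank of the index in degree $k$} is
\[
b_k(\omega)=\sup_t\dim CH_k(\theta_t\omega;\mathbb Z_2).
\]
\end{definition}

The map $\varphi_P$ and the maps of a random shift equivalence induce injections of the groups $CH_k$. So $b_k$ depends only on the random Conley index. The pair $(M,\emptyset)$ has margin $1$, and its ranks are the Betti numbers of $M$ modulo $2$.

We now pass to open subsets of $M$. Put $\mathcal H_t=H_k(U_t,U_t\setminus K_t)$, and let $i_t:\mathcal H_t\to\tilde H_k(N_t/L_t)$ be the natural map. The set $O_t=\{x\in N_t:f_tx\notin K_{t+1}\}$ is an open neighborhood of $L_t$ in $N_t$. Excision gives a map
\[
j_t:\tilde H_k(N_t/L_t)\to H_k(N_t/L_t,O_t/L_t)\cong H_k(N_t\setminus L_t,O_t\setminus L_t)\stackrel{f_t}{\longrightarrow}\mathcal H_{t+1}
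\]
with $i_{t+1}j_t=(\varphi_P)_*$. Thus the iterates of $(\varphi_P)_*$ starting at time $-1$ are $i_na^nj_{-1}$, where
\[
a^n=(j_{n-1}i_{n-1})\cdots(j_0i_0):\mathcal H_0\to\mathcal H_n .
\]
By naturality of excision, $a^n$ acts on a relative cycle as follows: subdivide it finely, discard the simplices that miss $K^n$, and apply $\varphi^n$. A point $x$ of a retained simplex satisfies $x_t\in U_t$ for $0\le t\le n$. If it is not in $K^n$, then it enters $L$ before time $n$ and stays there, so that $x_n\in f_{n-1}L_{n-1}$.

We compute $a^n$ by intersection numbers. Fix a smooth family of diffeomorphisms $\psi_u$, with $u$ in a small Euclidean ball, such that $\psi_0={\rm id}$ and $u\mapsto\psi_u(x)$ is a submersion for every $x$. It is obtained by composing the flows of vector fields that span $TM$. Represent a given class of $\mathcal H_0$ by a simplicial relative cycle $z$ of a smooth triangulation. If the ball is small, then every $\psi_uz$ represents the same class.

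Choose $\rho_*>0$ with $\mathbb P\{\rho\ge\rho_*\}>0$, and call $n\ge1$ {\em admissible} if $\rho_n\ge\rho_*$. Almost surely infinitely many $n$ are admissible. Fix a smooth triangulation $\mathcal T$ of mesh less than $\rho_*/8$, and shrink the ball so that each $\psi_u$ moves points by less than $\rho_*/8$. Let $Y_n$ be the union of the $d$-simplices of $\mathcal T$ at distance at most $\rho_*/4$ from $f_{n-1}K_{n-1}$. Let $Z_n$ be its intersection with the corresponding union for $f_{n-1}L_{n-1}$. For admissible $n$ and all $v$ we have $\psi_v(Y_n,Z_n)\subset(U_n,U_n\setminus K_n)$. Denote by $\tau^*$ the $(d-k)$-cell dual to a $k$-simplex $\tau$; it is a union of simplices of the barycentric subdivision. If $\tau$ belongs to $Y_n$ but not to $Z_n$, then
\begin{equation}\label{miss}
\psi_v\tau^*\cap f_{n-1}L_{n-1}=\emptyset .
\end{equation}

\begin{definition}\rm
Given $u,v$ and an admissible $n$, a {\em connection} is a point $x\in K^n\cap\psi_u|z|$ such that $x_n\in\psi_v\tau^*$ for some $k$-simplex $\tau$ that belongs to $Y_n$ but not to $Z_n$.
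\end{definition}

Let $u,v$ be independent and uniformly distributed in the ball. By Sard's theorem, almost every $(u,v)$ is {\em generic}: $\varphi^n\psi_u|z|$ meets the cells $\psi_v\tau^*$ transversally, in finitely many points, and only in the interiors of the top-dimensional simplices on both sides.

\begin{lemma}\label{count}
For generic $(u,v)$ we have $a^n[z]=(\psi_v)_*[\sum_\tau n_\tau\tau]$, where the sum is a relative cycle of $(Y_n,Z_n)$ and $n_\tau$ counts the connections ending in $\psi_v\tau^*$, with signs and with the coefficients of $z$.
\end{lemma}
{\it Proof.} Let $y$ be the chain obtained from $\psi_uz$ by subdividing, discarding and applying $\varphi^n$. It lies arbitrarily close to $f_{n-1}K_{n-1}$, and its boundary lies in $f_{n-1}L_{n-1}$. Hence $\psi_v^{-1}y$ is a relative cycle of $(Y_n,Z_n)$. Such a cycle is homologous to the simplicial cycle whose coefficients are its intersection numbers with the dual cells. By (\ref{miss}), the points of $y$ that do not come from $K^n$ do not contribute. \hfill$\Box$

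\medskip
For a connection $x$, let $E_0$ be the tangent space of $\psi_u|z|$ at $x$, and $G_n$ the tangent space of $\psi_v\tau^*$ at $x_n$. Transporting them along the orbit gives splittings $T_{x_t}M=E_t\oplus G_t$. Put
\[
J^u(x)=|\det D_{0,n}|_{E_0}|,\qquad J^s(x)=\frac{|\det D_{0,n}|}{|\det D_{0,n}|_{G_0}|}.
\]
Both are positive and at most $\|{\wedge^k}D\varphi^n(x)\|$.

\begin{lemma}\label{rice}
Let $\Phi\ge0$ be a Borel function on $M$. Let $\sigma$ be a Borel subset of $|z|$, and $\sigma'$ a Borel subset of the union of the dual cells. The expected number of connections from $\psi_u\sigma$ to $\psi_v\sigma'$ with $\min(J^u,J^s)\le\Phi(x)$ is at most
\[
C\,\vol_k(\sigma)\,\vol_{d-k}(\sigma')\int_{K^n}\Phi\,dm,
\]
where $C$ does not depend on $n,\Phi,\sigma,\sigma'$.
\end{lemma}
{\it Proof.} Let $A$ be a Borel subset of a $k$-dimensional submanifold. The preimage of $A\times\sigma'$ under the submersion $(v,y)\mapsto(\psi_vy,y)$ has volume at most $C\vol_k(A)\vol_{d-k}(\sigma')$. By the area formula for its projection to $v$, a bound of the same form holds for the expected number of points of $A\cap\psi_v\sigma'$.

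Apply this to $A=\varphi^n\{x\in K^n\cap\psi_u\sigma:J^u\le\Phi\}$. Its volume is at most the integral of $\Phi$ over $K^n\cap\psi_u\sigma$. Now average over $u$, using that $\psi_u(x)$ has a density bounded uniformly in $x$. This handles $J^u$. For $J^s$, exchange the roles of the two ends and then change variables by $y=\varphi^n(\omega)x$. \hfill$\Box$

\begin{theorem}\label{exist}
Let $P=(N,L)$ be a random filtration pair for $S$.\\
(i) If, for some coefficient ring, $CH_k(\omega)$ is not almost surely zero, then $S$ carries a $k$-critical measure.\\
(ii) Assume that $N$ and $L$ do not depend on $\omega$ and that the margin is bounded away from zero. Then almost surely, for every $\xi\in\tilde H_k(N/L;\mathbb R)$ and every linear functional $\chi$ on this space,
\[
\limsup_{n\to\infty}\frac1n\log|\chi((\varphi_P^n)_*\xi)|\le\max_{\M(S)}\Pi_k .
\]
If $\M(S)\neq\emptyset$, the maximum is attained at an ergodic measure.
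\end{theorem}
{\it Proof.} The last assertion follows from Theorem \ref{defect} and the ergodic decomposition. By Lemma \ref{rice} with $\Phi=\|{\wedge^k}D\varphi^n\|$ and Theorem \ref{volume}, the exponential growth rate of the expected number of connections is at most $\max_{\M(S)}\Pi_k$. This holds for almost every $\omega$ and every cycle $z$.

In case (i) there are such an $\omega$ and a cycle $z$ with $a^n[z]\neq0$ for all $n$. By Lemma \ref{count} there is a connection for every admissible $n$ and every generic $(u,v)$. Hence $\max\Pi_k\ge0$.

In case (ii) we choose $\rho_*$ so that all $n$ are admissible. The pair $(Y_n,Z_n)$ takes finitely many values, and $(\psi_v)_*$ does not depend on $v$. By Lemma \ref{count}, $|\chi(i_na^n[z])|$ is at most a constant times the number of connections. Take expectations. \hfill$\Box$

\section{Hyperbolic segments}

In this section we fix $\omega$, a filtration pair, and $\lambda>0$, and we put $\kappa=\lambda/100$. Let $\hat M$ be the compact manifold of triples $\hat x=(x,E,G)$, where $E$ and $G$ are subspaces of $T_xM$ of dimensions $k$ and $d-k$. We give it a metric that dominates the distance of base points.

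\begin{definition}\label{seg}\rm
A {\em hyperbolic segment} on an interval $I\subset\mathbb Z$ consists of an orbit $(x_t)_{t\in I}$, an invariant splitting $E_t\oplus G_t$ with $\dim E_t=k$, and numbers $\ell_t$ with $e^{-\kappa}\le\ell_{t+1}/\ell_t\le e^\kappa$. We require that $\ell_t$ bounds $|f_t|$, $1/\rho_t$ and the norms of the two projections, and that for $s,t\in I$
\begin{equation}\label{hyp}
\|D_{t,s}|_{G_t}\|\le\ell_te^{-2\lambda(s-t)}\quad(s\ge t),\qquad
\|D_{t,s}|_{E_t}\|\le\ell_te^{-2\lambda(t-s)}\quad(s\le t).
\end{equation}
\end{definition}

We may always replace $\ell_t$ by $\max(\ell_t,\ell_*)$ for a constant $\ell_*$. We say that an orbit $y$ {\em follows} the segment on an interval if $\dist(x_t,y_t)\le\eta_0\ell_t^{-6}$ there. Here $\eta_0<e^{-\kappa}$ is a small constant, depending only on $M$ and $\lambda$, which is fixed in the next proof. The definition of the margin gives
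\begin{equation}\label{stay}
\dist(y_t,K_t)\le\eta_0\ell_t^{-6}\quad\Longrightarrow\quad y_{t+1}\in N_{t+1}\ \mbox{ and }\ y_{t-1}\notin L_{t-1}
\end{equation}
whenever $t,t+1\in I$. The following is a form of Katok's shadowing lemma \cite{Kat}.

\begin{lemma}\label{glue}
(i) If $y$ follows a hyperbolic segment $x$ on $[a,b]$, then $\dist(x_t,y_t)\le e^{-\lambda\min(t-a,b-t)/4}$ on $[a,b]$.

For every $\ell_*\ge1$ there are $\delta_*,T_*,C_*>0$ such that (ii) and (iii) hold. Let $I$ be cut at junction times into intervals carrying hyperbolic segments, with at most two junctions among any $T_*$ consecutive times. Assume that at each junction both segments have $\ell_t=\ell_*$, that their triples are $\delta_*$-close, and that their base points are $\delta$-close, where $\delta\le\delta_*$.\\
(ii) If $I=\mathbb Z$, there is an orbit $y$ with $\dist(x_t,y_t)\le C_*\delta\ell_t^{-6}$ along each of the segments $x$. It depends measurably and equivariantly on the data. If it is Lyapunov regular, then it has $k$ positive and $d-k$ negative exponents.\\
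(iii) Let $I=[0,n]$, and let $\sigma\ni x_0$ and $\sigma'\ni x_n$ be simplices tangent to $E_0$ and $G_n$. They are taken from a fixed compact family of smoothly embedded simplices, on which the constants may depend. If $x_0$ and $x_n$ are at distance more than $C_*\delta$ from their boundaries, then there is an orbit $y$ from $\sigma$ to $\sigma'$ satisfying the estimate in (ii). If there is no junction, then $x$ is the only orbit $y$ from $\sigma$ to $\sigma'$ with $\dist(x_t,y_t)\le\delta_*\ell_t^{-6}$ on $I$.
\end{lemma}
{\it Proof.} Let $x_t$ be the concatenated sequence, using the later segment at each junction. Put $A_t=Df_t(x_t)$. If $t+1$ is a junction, compose this with a map close to parallel transport that carries one splitting to the other. Crossing a junction costs at most a factor $2\ell_*$ in (\ref{hyp}). If $e^{\lambda T_*}\ge4\ell_*^2$, then the products $A_{t,s}$ satisfy (\ref{hyp}) with $\lambda$ in place of $2\lambda$ and $4\ell_*^2\ell_t$ in place of $\ell_t$. Define
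\[
\|v\|_t=\max\Big(\sum_{s\le t}e^{\lambda(t-s)/2}|A_{t,s}v^E|,\ \sum_{s\ge t}e^{\lambda(s-t)/2}|A_{t,s}v^G|\Big),
\]
with sums over $s\in I$. Then $|v|/2\le\|v\|_t\le C_1\ell_t^2|v|$, and $A_t|_G$ and $A_t^{-1}|_E$ have norms at most $e^{-\lambda/2}$.

Write $f_t=A_t+R_t$ in exponential coordinates. The second derivative of $R_t$ is $O(\ell_t^2)$. So on the ball $\|v\|_t\le\eta_1\ell_t^{-4}$, the Lipschitz constant of $R_t$ in the new norms is as small as we like when $\eta_1\le\frac12$ and $\delta_*$ are small. Moreover $R_t(0)=0$, except before a junction, where it is $O(\delta)$ with a constant depending on $\ell_*$. Orbits are the fixed points of the operator given by the right-hand sides of
\[
v_{t+1}^G=A_tv_t^G+R_t(v_t)^G,\qquad v_t^E=A_t^{-1}(v_{t+1}^E-R_t(v_t)^E).
\]
This operator is a uniform contraction for every norm $\sup_tw_t\|v_t\|_t$ whose weights satisfy $e^{-\lambda/4}\le w_{t+1}/w_t\le e^{\lambda/4}$.

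In (i) there is no junction, so $C_1$ and $\eta_1$ depend only on $M$ and $\lambda$. Take $\eta_0\le\eta_1/C_1$ and $w_t=e^{\lambda\min(t-a,b-t)/4}$. With $v_a^G$ and $v_b^E$ prescribed, we get $\sup w_t\|v_t\|_t\le\max(\|v_a\|_a,\|v_b\|_b)\le\frac12$.

For (ii) take $w_t=\ell_t^6$. The operator preserves a ball of radius $O(\delta)$ and has a unique fixed point in it. Along this orbit the cone $\|v^G\|\le\|v^E\|$ is invariant and is expanded by $e^{\lambda/4}$. The same holds for the opposite cone in backward time. Since $2\kappa<\lambda/4$, this gives the signs of the exponents.

For (iii), extend the simplices slightly beyond their boundaries. In the balls above they are graphs $v_0^G=\gamma(v_0^E)$ and $v_n^E=\gamma'(v_n^G)$ through the origin, with small Lipschitz constants. Adding these two equations to the operator gives existence and uniqueness in the same way. \hfill$\Box$

\section{Morse inequalities for RDS}

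\begin{theorem}\label{morse}
Let $P$ be a tempered random filtration pair for $S$. Assume that every $k$-critical measure on $S$ of finite multiplicity is hyperbolic. Then almost surely
\[
c_k(S)\ge b_k(\omega).
\]
\end{theorem}

We prepare the proof with three lemmas. We may assume that $c=c_k(S)$ is finite and, by Theorem \ref{exist}(i), that $c\ge1$. Then each $k$-critical measure has finite fibres. So it has zero entropy and is hyperbolic of Morse index $k$. The union $F(\omega)$ of the supports of these measures has $c$ points. By the ergodic decomposition,
\begin{equation}\label{max}
\Pi_k\le0\ \mbox{ on }\M(S),\ \mbox{ with equality exactly on }\M(F).
\end{equation}

We call the orbits in $F$ {\em strands}. The {\em type} of a strand is the ergodic measure to which it belongs. Choose $\lambda>0$ such that all their exponents exceed $3\lambda$ in absolute value. By the multiplicative ergodic theorem and temperedness, each strand with its Oseledets splitting is a hyperbolic segment on $\mathbb Z$. We give it the least possible numbers $\ell_t$. Let $\hat F(\omega)\subset\hat M$ be the set of the corresponding triples.

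Choose a bounded measurable function $\zeta(\omega,x)$, continuous in $x$, that equals $\lambda_1+\dots+\lambda_k$ on $F$. We refine the topology of $\Omega$ so that $\hat F$ and $\zeta$ are continuous. Note that $\int\zeta\,d\mu=\Lambda_k(\mu)=\Delta(\mu)$ on $\M(F)$.

The first lemma shows that a hyperbolic segment cannot leave a type and come back to it.

\begin{lemma}\label{return}
Given $\ell_*$, the following holds almost surely for sufficiently small $\delta$. Let $x$ be a hyperbolic segment in $K$ on $[a,b]$, with $a<b$ and $\ell_a,\ell_b\le\ell_*$. Let $p,q$ be strands of the same type with $\ell_a(p),\ell_b(q)\le\ell_*$. If $\hat x_a$ is $\delta$-close to $\hat p_a$ and $\hat x_b$ is $\delta$-close to $\hat q_b$, then some strand follows $x$ on $[a,b]$.
\end{lemma}
{\it Proof.} Take $\delta\le\delta_*$ with $C_*\delta\le\eta_0$, and suppose that the assertion fails. Then there are a type $\mu$ and a length $s$ such that the set $B$ of those $(\omega,p_0)$ that admit a counterexample on $[0,s]$ has positive $\mu$-measure. This set is analytic. By the von Neumann selection theorem \cite[18.1]{Kec} we choose the counterexample, including the strand $q$, measurably on $B$. Since $\theta$ is aperiodic, we may shrink $B$ so that the visits of $\theta_t\omega$ to its projection are more than $s+T_*$ apart.

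Call a sequence $(p^t)_{t\in\mathbb Z}$ of strands of type $\mu$ a {\em path} if it obeys the following rule. If $(\theta_t\omega,p^t_t)\in B$, then $p^{t+1}$ is the selected strand $q$; otherwise $p^{t+1}=p^t$. By compactness there is at least one path. There are at most $c$, since paths that agree at one time agree at all later times. Almost surely every path visits $B$. Otherwise it would be a single strand avoiding $B$, contrary to the ergodicity of $\mu$.

Each path defines a concatenation of hyperbolic segments: use the selected counterexample during the $s$ steps after each visit to $B$, and the current strand at the other times. Lemma \ref{glue}(ii) gives an orbit that follows all these segments. It lies in $S$ by (\ref{stay}). It is not a strand, because it follows a counterexample.

These orbits form a nonempty finite invariant random subset of $S\setminus F$. The ergodic components of the equidistribution on it are hyperbolic of Morse index $k$, and hence $k$-critical. This contradicts the definition of $F$. \hfill$\Box$

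\medskip
From now on we fix a typical $\omega$ and finitely many relative cycles of $(U_0,U_0\setminus K_0)$, simplicial in a common triangulation. We consider the connections of all these cycles together.

\begin{lemma}\label{choice}
There are $\epsilon_n\to0$ and, for each large admissible $n$, a generic $(u,v)$ for which there are at most $e^{\epsilon_nn}$ connections, and each connection $x$ has the following properties:\\
(a) $x_0$ and $x_n$ are at distance at least $e^{-\epsilon_nn}$ from the boundaries of their simplices;\\
(b) $\sum_{0\le t<n}\dist(x_t,F_t)\le\epsilon_nn$;\\
(c) $\min(J^u(x),J^s(x))\ge\exp(\zeta_n(\omega,x)-\epsilon_nn)$.
\end{lemma}
{\it Proof.} It suffices to show that, with a fixed $\epsilon>0$ in place of $\epsilon_n$, the assertions hold with $(u,v)$-probability tending to one. We use Lemma \ref{rice} and Theorem \ref{volume}.

By (\ref{max}), the expected number of connections is at most $e^{o(n)}$. The expected number of those that violate (a) is at most $e^{-\epsilon n+o(n)}$.

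The function $\int\zeta\,d\mu-\Delta(\mu)$ is upper semicontinuous and vanishes on $\M(F)$. So there is $\eta\in(0,\epsilon)$ such that it is less than $\epsilon/2$ whenever $\int\dist(x,F(\omega))\,d\mu\le\eta$. On the compact set of $\mu\in\M(S)$ for which this integral is at least $\eta$, the maximum of $\Pi_k$ is negative by (\ref{max}). Hence the expected number of connections with $\sum\dist(x_t,F_t)\ge\eta n$ tends to zero. This gives (b).

For (c), let $\Phi=\exp(\zeta_n-\epsilon n)$ where $\sum\dist(x_t,F_t)\le\eta n$, and $\Phi=0$ elsewhere. Theorem \ref{volume} in degree $0$ gives $\int_{K^n}\Phi\,dm\le e^{-\epsilon n/2+o(n)}$. \hfill$\Box$

\medskip
We fix these choices of $(u,v)$. Each connection, with the least possible numbers $\ell_t$, is a hyperbolic segment on $[0,n]$. Given $\ell_*$ and $\delta$, we call a time $0\le t<n$ {\em regular} for a connection $x$ if
\begin{itemize}
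\item $\ell_t\le\ell_*$ for $x$ and for all strands;
\item the points of $F_t$ are at least $1/\ell_*$ apart;
\item $\hat x_t$ is $\delta$-close to $\hat F_t$.
\end{itemize}

\begin{lemma}\label{regular}
For every $\epsilon>0$ there is an integer $\ell_*$ such that, for every $\delta>0$ and all large admissible $n$, each connection has at most $\epsilon n$ nonregular times. In particular, $\max_t\ell_t=e^{o(n)}$ uniformly over all connections.
\end{lemma}
{\it Proof.} (1) Take any sequence of connections with $n\to\infty$, and let $\hat\mu$ be a limit point of the empirical measures of $(\theta_t\omega,\hat x_t)$. It is invariant under the lift of $\Theta$ to $\Omega\times\hat M$. By Lemma \ref{choice}(b) it projects to some $\mu\in\M(F)$. By Lemma \ref{choice}(c), the functions
\[
\log|\det D\varphi|_E|\qquad\mbox{and}\qquad\log|\det D\varphi|-\log|\det D\varphi|_G|
\]
have $\hat\mu$-integrals at least $\Lambda_k(\mu)$. Their Birkhoff averages are at most $\lambda_1+\dots+\lambda_k$. So they equal this sum almost everywhere, in both directions of time.

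Since $\lambda_k>\lambda_{k+1}$, the unstable space is the only $k$-plane whose volume decays at this rate in backward time. Similarly, the stable space is the only $(d-k)$-plane whose volume has forward growth rate $\lambda_{k+1}+\dots+\lambda_d$. Hence $\hat\mu$ is carried by $\hat F$. It is therefore a convex combination of the lifts of the finitely many types. In particular, $\hat x_t$ is $\delta$-close to $\hat F_t$ at all but $o(n)$ times.

(2) Call a sequence attached to each connection {\em tight} if for every $\eta>0$ there is $R$ such that, for large $n$ and all connections, it exceeds $R$ at no more than $\eta n$ times. By (1), the norms of the projections are tight. We claim that
\[
g_t=\max_{t\le s\le n}\big(\log\|D_{t,s}|_{G_t}\|+2\lambda(s-t)\big)
\]
is tight. By (1) and the $L^1$ convergence in the subadditive ergodic theorem, there is $T$ such that the time average of
\[
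\alpha_j=\big(T^{-1}\log\|D_{j,j+T}|_{G_j}\|+3\lambda\big)^+
\]
is less than $\eta\lambda$ for large $n$. By the maximal inequality on $\mathbb Z$, all but $2\eta n$ times $t$ satisfy $\sum_{j=t}^{s-1}\alpha_j\le\lambda(s-t)/2$ for all $s\in[t,n]$. Since $\bar\beta_j=o(j)$, Birkhoff's theorem gives $R$ such that all but $\eta n$ times $t$ satisfy $\bar\beta_j\le R+\lambda(j-t)/2$ for all $j\ge t$. At a time with both properties, (\ref{sub}) gives $g_t\le2R+3\lambda T$. This proves the claim. The same argument applies to $E_t$ in backward time.

(3) Let $\gamma_t$ be the maximum of $g_t$, of its analogue for $E_t$, and of the logarithms of the norms of the projections. It is tight, and $|\gamma_{t+1}-\gamma_t|\le C\beta_t$. By (H1) and Birkhoff's theorem, the sum of $\beta_t$ over a subset of $[0,n]$ of small density is a small multiple of $n$. Hence for large $R$ and $n$, the total variation of $(\gamma_t-R)^+$ is at most $\eta\kappa n$. By the maximal inequality, all but $2\eta n$ times $t$ satisfy
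\[
(\gamma_s-R)^+\le(\gamma_t-R)^++\kappa|s-t|\quad\mbox{for all }s\in[0,n].
\]
Thus $\max_s(\gamma_s-\kappa|s-t|)$ is tight.

The remaining contribution to $\ell_t$ is at most $\sup_se^{-\kappa|s-t|}\max(|f_s|,1/\rho_s)$. By temperedness this is a finite random variable evaluated at $\theta_t\omega$, so it is tight. The same applies to the numbers $\ell_t$ of the strands and to the inverse distances between the points of $F_t$. This proves the first assertion. It gives $\ell_t\le\ell_*e^{\kappa(\epsilon n+1)}$ for all $t$, and the second assertion follows. \hfill$\Box$

\medskip\noindent
{\it Proof of Theorem \ref{morse}.} Suppose that the inequality fails. After shifting a typical $\omega$, we have relative cycles $z^1,\dots,z^{c+1}$ over $\mathbb Z_2$ whose images under $a^n$ are independent for every $n$. We apply the preceding lemmas to these cycles. Put
\[
R=(c+1)(6c+2)+1,\qquad\epsilon=\frac1{10R},\qquad\gamma=\frac\lambda{40R}.
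\]
Take $\ell_*$ from Lemma \ref{regular}. Take $\delta<\min(\delta_*/2,1/(4\ell_*))$ small enough for Lemma \ref{return}. Let $n$ be admissible and large. Divide $\{0,\dots,n-1\}$ into consecutive intervals $J_1,\dots,J_R$ of lengths $n/R+O(1)$.

(1) {\em Labels.} For a connection $x$ and a strand $p$ put
\[
d_j(x,p)=\max_{t\in J_j}\dist(x_t,p_t).
\]
There are at most $e^{o(n)}$ such numbers. So there is $r\in[e^{-\gamma n},2e^{-\gamma n}]$ at distance more than $e^{-2\gamma n}$ from all of them. We say that $x$ has the {\em label} $p$ on $J_j$ if $d_j(x,p)<r$. There is at most one label on $J_j$, since $J_j$ contains a regular time.

Each connection $x$ has a label on all but at most $6c+2$ of the intervals. Indeed, for each type consider the first and the last regular time at which $\hat x_t$ is $\delta$-close to a strand of that type. By Lemma \ref{return}, a single strand follows $x$ between these two times. This gives at most $c$ intervals, which cover all regular times. If $1<j<R$ and $J_{j-1}\cup J_j\cup J_{j+1}$ contains none of their endpoints, then this union lies in one of them. Lemma \ref{glue}(i) then gives a strand $p$ with $d_j(x,p)\le e^{-\lambda n/(4R)+O(1)}<r$.

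By the choice of $R$, any $c+1$ connections all have labels on some common $J_j$. There are only $c$ strands, so two of these labels coincide.

(2) {\em Exchange of tails.} Suppose that $x$ and $y$ have the same label $p$ on $J_j$. Since $\ell_t=e^{o(n)}$, the strand $p$ follows both of them on $J_j$. By Lemma \ref{glue}(i), both are within $e^{-3\gamma n}$ of $p$ on the middle third of $J_j$. The middle third contains a time that is regular for both; let $t$ be the first one. Then $\hat x_t$ and $\hat y_t$ are $\delta$-close to $\hat p_t$.

Apply Lemma \ref{glue}(iii) to $x$ on $[0,t]$ and $y$ on $[t,n]$. This is possible by Lemma \ref{choice}(a). We get an orbit $x*y$ from the initial simplex of $x$ to the final simplex of $y$, which stays within $O(e^{-3\gamma n})$ of these two segments. It starts in $U_0$, so by (\ref{stay}) and (\ref{miss}) it starts in $K^n$. Thus $x*y$ is a connection. By the choice of $r$, on each of $J_1,\dots,J_j$ it has a label exactly when $x$ does, and the labels are the same.

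The corresponding statements hold for $y*x$. Hence $(x*y)*(y*x)$ is defined, with the same $j$. It joins the same simplices as $x$. It stays within $O(e^{-3\gamma n})$ of $x$, because on the middle third of $J_j$ all these orbits are that close to $p$. The uniqueness in Lemma \ref{glue}(iii) gives
\begin{equation}\label{inv}
(x*y)*(y*x)=x .
\end{equation}

(3) {\em Parity.} By Lemma \ref{count}, the $c+1$ vectors $(n_\tau(z^i))_\tau$ are independent over $\mathbb Z_2$. So there are $\tau_1,\dots,\tau_{c+1}$ with $\det(n_{\tau_l}(z^i))=1$. Let $X$ be the set of tuples $(x^1,\dots,x^{c+1})$ of connections such that $x^i$ starts on $\psi_u|z^i|$ and the final points lie in $\psi_v\tau_1^*,\dots,\psi_v\tau_{c+1}^*$ in some order. Expanding the determinant shows that $X$ has an odd number of elements.

Given a tuple in $X$, take the least $j$ such that two of its members have the same label on $J_j$. It exists by (1). Take the lexicographically first such pair $i<i'$, and replace $x^i,x^{i'}$ by $x^i*x^{i'},x^{i'}*x^i$. The new tuple belongs to $X$. Its labels on $J_1,\dots,J_j$ are unchanged, so it determines the same $j,i,i'$. By (\ref{inv}) we have defined an involution of $X$. It has no fixed point, since it changes the order of the final cells. So $X$ has an even number of elements, a contradiction. \hfill$\Box$

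\section{Several examples}

\begin{example}\label{sde}\rm
Consider a Stratonovich equation
\[
dx=X_0(x)\,dt+\sum_{i=1}^rX_i(x)\circ dB^i_t
\]
on $M$ with smooth coefficients. Assume that $X_1,\dots,X_r$ span every tangent space, or more generally that the parabolic H\"ormander condition holds. The time-one map of the stochastic flow satisfies (H1) by \cite{Kif} and (H2) by \cite{KS}. We apply the results to the pair $(M,\emptyset)$. Every degree $k$ in which $M$ has homology gives a $k$-critical measure. If all ergodic measures are hyperbolic and have zero entropy, then those of Morse index $k$ have total multiplicity at least $\dim H_k(M;\mathbb Z_2)$.

On a surface no assumption on the entropy is needed in degree one. Indeed, Ruelle's inequality for the flow and its inverse shows that every $1$-critical measure has $\lambda_1\ge0\ge\lambda_2$. So on an orientable surface of genus $g$, either some ergodic measure has a zero exponent, or the measures of saddle type have total multiplicity at least $2g$. This holds even if the noise synchronizes any two given trajectories.
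\end{example}

\begin{example}\rm
Let a Brownian motion on $SL(d+1,\mathbb R)$ act on $M=\mathbb RP^d$. The linear cocycle has simple exponents $\chi_0>\dots>\chi_d$. The ergodic invariant measures are the $d+1$ random fixed points given by the Oseledets lines. The $k$-th one has exponents $\chi_j-\chi_k$, $j\ne k$, and hence Morse index $k$. Thus $c_k=b_k=1$ for all $k$, and Theorem \ref{morse} is sharp.
\end{example}

\begin{example}\label{torus}\rm
Let $f$ be any $C^2$ diffeomorphism, and let $(N,L)$ be a filtration pair of an isolated invariant set of $f$, as in \cite{Fra}. Put $f_u=\psi_u\circ f$, with $u$ uniformly distributed in a sufficiently small ball. Then (H1) and (H2) hold. The pair is a random filtration pair with margin bounded away from zero, and the index maps are homotopic to that of $f$. So Theorem \ref{morse} applies with the ranks of the deterministic index. If the index map on real $k$-th homology has an eigenvalue $\alpha\neq0$, then Theorem \ref{exist}(ii) gives an ergodic measure on the random invariant set with
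\[
h(\mu)\ge\log|\alpha|+\sum_{i\le k}\lambda_i^-+\sum_{i>k}\lambda_i^+ .
\]

Now let $f$ be a hyperbolic automorphism of a torus, let $\psi_u$ be the translations, and take the pair $(M,\emptyset)$. For $\mu=\mathbb P\otimes m$ and the leading eigenvalue, equality holds in every degree. Here all ergodic measures have the same Morse index, although the torus has homology in all degrees. So the entropy term in the definition of a $k$-critical measure is necessary.
\end{example}

\begin{example}\label{eight}\rm
The classical figure-eight attractor (see \cite{Kat}) shows that (H2) cannot be dropped. Let $H=y^2/2-x^2/2+x^4/4$, and consider
\[
\dot x=H_y-HH_x,\qquad\dot y=-H_x-HH_y ,
\]
for which $\dot H=-H|\nabla H|^2$. Modify the field outside a large disc so that it extends to $S^2$ with a hyperbolic source at infinity and no other new recurrence. Regard the time-one map as an RDS with trivial noise. Its ergodic measures are the Dirac measures at the saddle and at the three sources. All are hyperbolic and have zero entropy, but $c_0=0<1=b_0$.
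\end{example}

\end{document}
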